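# The Dynkin–Kuznetsov problem in non-smooth domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynkin and Kuznetsov asked whether every positive solution of $\Delta u=u^q$ is σ-moderate, that is, an increasing limit of solutions that have harmonic majorants. Mselati, Dynkin and Marcus proved this for bounded $C^2$ domains. We prove it in every domain that is Gromov hyperbolic in the quasihyperbolic metric and satisfies Hardy's inequality. This includes all bounded Lipschitz and NTA domains and all simply connected proper subdomains of the plane. The proof allows measurable coefficients, subcritical Hardy potentials and general superlinear absorption terms. We also show that in arbitrary bounded domains the answer is negative, for every $q>1$ and every dimension $N\ge2$.

## 1. Introduction

### 1.1. The problem and previous results

A nonnegative solution of $\Delta u=u^q$, $q>1$, in a domain $D\subset\mathbb R^N$ is *moderate* if it has a harmonic majorant. It is *σ-moderate* if it is the limit of an increasing sequence of moderate solutions. Dynkin and Kuznetsov [DK] (see also [D1]) classified σ-moderate solutions by a fine boundary trace, and asked whether every positive solution is σ-moderate.

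For bounded $C^2$ domains the answer is yes. This is due to Marcus and Véron [MV1] for $q<(N+1)/(N-1)$, to Mselati [Ms] for $q=2$ and Dynkin [D2] for $q\le2$ in smooth domains, and to Marcus [M] in general.

For Lipschitz domains, Marcus and Véron treated subcritical exponents when tangent cones exist [MV3], and studied supercritical exponents in polyhedra [MV4]. An extension of [M] to Lipschitz domains was announced in that paper. The later paper of Ancona and Marcus [AM] contains the strongest results I know of for general Lipschitz domains:

- It characterizes the boundary sets that are removable *for moderate solutions* [AM, Theorem 1.7].
- It shows that a solution dominates *some* nonzero moderate solution, *provided* an associated boundary measure is not singular with respect to a capacity [AM, Theorem 1.10].

Its authors describe the second result as a first step towards extending [M] to Lipschitz domains and more general nonlinearities.

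### 1.2. New results

Let $D\subsetneq\mathbb R^N$, $N\ge2$, be a domain, possibly unbounded. Put $\delta(x)=\operatorname{dist}(x,\partial D)$. Let $d$ be the quasihyperbolic distance, given by the length element $|dx|/\delta(x)$. The space $(D,d)$ is proper and geodesic. Let
$$L=\operatorname{div}(A\nabla\,\cdot\,)-b,$$
where $A=A^T$ and $b$ are measurable, $\Lambda^{-1}I\le A\le\Lambda I$ and $|b|\le\Lambda\delta^{-2}$. We make three assumptions.

**(G)** There is $\tau\ge1$ such that each side of every geodesic triangle in $(D,d)$ lies within distance $\tau$ of the union of the other two.

**(H)** $\int_D(A\nabla\varphi\cdot\nabla\varphi+b\varphi^2)\,dx\ge\Lambda^{-1}\int_D\varphi^2\delta^{-2}dx$ for all $\varphi\in C_c^\infty(D)$.

**(F)** The function $f:D\times[0,\infty)\to[0,\infty)$ is continuous. For some $\varepsilon\in(0,1]$, $f(x,t)/t^{1+\varepsilon}$ is nondecreasing in $t>0$. Also $f(x,t)\le\Lambda f(y,t)$ whenever $d(x,y)\le1$.

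A *solution* is a nonnegative weak solution $u\in C(D)\cap H^1_{\rm loc}(D)$ of
$$Lu=f(x,u)\quad\text{in }D.\tag{1.1}$$
It is *moderate* if $u\le h$ for some $h$ with $Lh=0$.

**Theorem A.** *Under (G), (H) and (F), every solution of (1.1) is σ-moderate.*

For $b=0$, conditions (G) and (H) hold in bounded Lipschitz and NTA domains and in simply connected proper subdomains of the plane [BHK, A1]. In these domains one may also take $L=\Delta+\mu\delta^{-2}$, with $\mu$ below the Hardy constant.

Condition (F) requires neither convexity nor a doubling condition. It allows $\delta^a t^q$ for all $a\in\mathbb R$ and $q>1$, and it allows $e^t-1-t$. Remark 5.1 covers $e^t-1$ and $\sinh t$. Nearly linear terms such as $t\log^3(1+t)$ are not covered.

Hypothesis (G) cannot be omitted.

**Theorem B.** *Let $N\ge2$. Let $\psi\in C[0,\infty)$ be such that $\psi(t)/t$ is positive and nondecreasing for $t>0$, and*
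$$\int_1^\infty\Big(\int_0^s\psi\Big)^{-1/2}ds<\infty.$$
*There is a domain $D\subset\mathbb R^N$, equal to a ball minus a compact set, in which $\Delta u=\psi(u)$ has a positive solution that dominates no nonzero moderate solution. The domain is regular for the Dirichlet problem and satisfies (H) for $L=\Delta$.*

This applies to every power $t^q$, $q>1$. It also applies to $e^t-1$; compare the question on σ-moderateness in [V].

Theorem A has two consequences, proved in Section 5.

**Corollary C.** *Under (G), (H) and (F), a positive solution is uniquely determined by its fine trace $(S_u,\nu_u)$, defined in Section 5.*

**Corollary D.** *Let $D$ be a bounded Lipschitz domain, with Green function $G$ and Martin kernel $\mathbb K$ for $\Delta$. Let $x_0\in D$, $q>1$, and let $E\subset\partial D$ be compact. The following are equivalent.*

1. *The only solution of $\Delta u=u^q$ that vanishes continuously on $\partial D\setminus E$ is $0$.*
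2. *$E$ carries no nonzero finite positive measure $\nu$ with $\int_D(\mathbb K\nu)^q\min\{1,G(x_0,x)\}\,dx<\infty$.*

### 1.3. Method and credit

The starting point is an idea of Biočić, Vondraček and Wagner [BVW, Lemma 3.9 and Theorem 3.10]. To solve nonlocal semilinear problems in rough sets, they approximate a harmonic function from below by Green potentials. Boundary data are thereby replaced by interior sources.

We apply this idea to the unknown solution $u$ itself. Following Marcus [M], we regard $u$ as harmonic for $L-V$, where $V=f(\cdot,u)/u$, and compare the kernels of $L-V$ and $L$. The main new ingredient is Proposition 3.2(a), a linear estimate that is uniform in the base point. It takes the place of the Bessel-capacity estimates of the smooth theory.

The strategy of first proving comparability with a σ-moderate solution, and then equality, appears in [MV2]. Proposition 3.2(b) is a quantitative relative of the main theorem of [A4].

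## 2. Linear preliminaries

In Sections 2–4, $B(x,r)$ denotes a ball for $d$. Fix $\Lambda_1>0$, and let $\mathcal V$ be the set of measurable $V$ with $0\le V\le\Lambda_1\delta^{-2}$. In Sections 2 and 3, the constants $c,C$ and those implicit in $\asymp$ depend only on $N,\Lambda,\Lambda_1,\tau$, unless indicated otherwise.

"$V$-harmonic" and "$V$-subharmonic" refer to $L-V$. Without a prefix these words refer to $L$.

We use the standard theory of coercive divergence-form operators [LSW, St, HH]: Harnack's inequality, local sup and Hölder estimates, and comparison on relatively compact open sets. For locally bounded $V\ge0$, the operator $V-L$ has a symmetric Green function $G^V$. We write $G=G^0$. We need the following standard facts.

**(P1)** If $\varphi\ge0$ and $(V-L)v=\varphi$ has a nonnegative supersolution, then $G^V\varphi$ is the least one.

**(P2)** A nonnegative $V$-subharmonic function that is dominated by a potential $G^V\varphi\not\equiv\infty$ is zero.

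**(P3)** If $V\le W$, then $G^V-G^W=G^W(W-V)G^V=G^V(W-V)G^W$.

Introduce the scale-invariant notation
$$dm=\delta^{-N}dx,\qquad dm_V=\delta^2V\,dm,\qquad \Gamma^V(x,y)=(\delta(x)\delta(y))^{(N-2)/2}G^V(x,y).$$
We regard $\Gamma^V$ as a kernel with respect to $m$. Then (P3) reads
$$\Gamma^V(x,y)-\Gamma^W(x,y)=\int\Gamma^W(x,z)\Gamma^V(z,y)\,dm_{W-V}(z).$$
Put
$$\gamma^V=\min\{1,\Gamma^V\},\qquad\Gamma=\Gamma^0,\qquad\gamma=\gamma^0,\qquad\rho^V=\gamma/\gamma^V\ge1.$$

We have $m(B(x,1))\asymp1$. By (H), $\Gamma^V$ has norm at most $\Lambda$ on $L^2(m)$. For $V\in\mathcal V$, Harnack's inequality therefore bounds $\Gamma^V$ uniformly away from the diagonal.

Near the diagonal, comparison with the Green function of a small Euclidean ball gives the usual two-sided estimate. For $d(x,y)\le R$, with constants depending also on $R$, it reads $\Gamma^V(x,y)\asymp\omega(|x-y|/\delta(x))$. Here $\omega(r)=1+r^{2-N}$ if $N\ge3$, and $\omega(r)=1+\log^+(1/r)$ if $N=2$.

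Together with Harnack chains, these facts give, for $V\in\mathcal V$,
$$\gamma^V(x',y)\le Ce^{Cd(x,x')}\gamma^V(x,y),\qquad\gamma^V(x,x)=1,\tag{2.1}$$
$$\Gamma^V\asymp\gamma^V\ \text{ if }d\ge1,\qquad \frac G{G^V}\asymp\rho^V,\qquad\Gamma^V\mathbf 1_{B(z,1)}\asymp\gamma^V(\cdot,z).\tag{2.2}$$
In particular $\|\gamma^V(\cdot,z)\|_{L^2(m)}\le C$.

For open $\Omega\subset D$, define $\Gamma^V_\Omega$ from the Green function $G_\Omega^V$ of $\Omega$, using the same $\delta$. Let $d_\Omega$ be the infimum of the $d$-lengths of paths in $\Omega$. The next lemma is an Agmon estimate [Ag].

**Lemma 2.1.** *Let $V\in\mathcal V$ and $\alpha=1/(2\Lambda)$. If $\phi$ is locally Lipschitz in $\Omega$ and $|\nabla\phi|\le\alpha/\delta$, then for $g\ge0$*
$$\|e^\phi\,\Gamma^V_\Omega g\|_{L^2(\Omega,m)}\le2\Lambda\|e^\phi g\|_{L^2(\Omega,m)}.\tag{2.3}$$
*If $B(x,1)\cup B(y,1)\subset\Omega$ and $d(x,y)\ge2$, then*
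$$\Gamma^V_\Omega(x,y)\le Ce^{-\alpha d_\Omega(x,y)}.\tag{2.4}$$
*In particular $\gamma^V\le Ce^{-\alpha d}$.*

*Proof.* By exhaustion and monotone convergence, we may assume that $\Omega\Subset D$ and that $g$ and $\phi$ are bounded. Let $v\in H_0^1(\Omega)$ solve $(V-L)v=F$, where $F=\delta^{-(N+2)/2}g$. Test the equation with $e^{2\phi}v$, and use
$$A\nabla v\cdot\nabla(e^{2\phi}v)=A\nabla(e^\phi v)\cdot\nabla(e^\phi v)-e^{2\phi}v^2A\nabla\phi\cdot\nabla\phi.$$
By (H) and the Cauchy–Schwarz inequality,
$$(\Lambda^{-1}-\Lambda\alpha^2)\|e^\phi v/\delta\|_{L^2(dx)}\le\|e^\phi\delta F\|_{L^2(dx)}.$$
This gives (2.3).

For (2.4), take $g=\mathbf 1_{B(y,1/2)}$ and $\phi=\alpha\min\{d_\Omega(\cdot,y),n\}$. By Harnack's inequality in both variables, $\Gamma_\Omega^Vg\ge c\,\Gamma^V_\Omega(x,y)$ on $B(x,1/2)$. Apply (2.3) and let $n\to\infty$. ∎

The next lemma is Ancona's inequality [A2]. Since uniformity of the constants matters here, we include a proof, in the spirit of [GL].

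**Lemma 2.2.** *If $V\in\mathcal V$ and $z$ lies on a geodesic from $x$ to $y$, then*
$$\gamma^V(x,y)\asymp\gamma^V(x,z)\,\gamma^V(z,y).$$

*Proof.* We omit the superscript $V$. By (2.1), we may assume that $d(x,z)\ge10$ and $d(z,y)\ge10$.

On $\partial B(z,1)$ we have $G(\cdot,y)\ge c\,\delta(z)^{N-2}G(z,y)G(\cdot,z)$. By the maximum principle and exhaustion, this holds outside $B(z,1)$ as well. The lower bound follows.

For the upper bound, let $\sigma$ parametrize the geodesic by arclength, with $\sigma(0)=z$. Let $B_s$ be the closed ball with centre $\sigma(s)$ and radius $|s|/10$. For $s,t\ge10$ such that $\sigma(-s)$ and $\sigma(t)$ are defined, put
$$M(s,t)=\sup_{x'\in B_{-s},\ y'\in B_t}\frac{\Gamma(x',y')}{\Gamma(x',z)\Gamma(z,y')}.$$
If $s,t\le20$, then $M(s,t)\le C$.

Suppose that $s\ge t$ and $s>20$. Put $\Omega=D\setminus B_{-s/2}$. Both $B_{-s}$ and $B_t$ are at distance greater than $1$ from $B_{-s/2}$. Let $x'\in B_{-s}$ and $y'\in B_t$. On $B_{-s/2}$,
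$$G(\cdot,y')\le M(s/2,t)\,\delta(z)^{N-2}G(z,y')\,G(\cdot,z).$$
In $\Omega$, the function $G(\cdot,y')-G_\Omega(\cdot,y')$ is the reduced function of $G(\cdot,y')$ on $B_{-s/2}$. It therefore lies below the supersolution on the right. Hence
$$\Gamma(x',y')\le M(s/2,t)\,\Gamma(x',z)\Gamma(z,y')+\Gamma_\Omega(x',y').$$

By (G), a geodesic lies within distance $1+\tau\log_2\ell$ of any path of length $\ell\ge1$ with the same endpoints [BH, III.H.1.6]. A path in $\Omega$ from $x'$ to $y'$ extends to a path in $\Omega$ from $\sigma(-s)$ to $\sigma(t)$, with extra length at most $s/5$. Thus
$$d_\Omega(x',y')\ge2^{(s/20-1)/\tau}-s/5.$$
Also $\Gamma(x',z)\Gamma(z,y')\ge ce^{-Cs}$ by (2.1). So (2.4) gives
$$M(s,t)\le M(s/2,t)+C/s.$$
The symmetric statement holds when $t\ge s$ and $t>20$. Halve the larger argument repeatedly until both are at most $20$. The errors form two geometric series with bounded sums, so $M\le C$. ∎

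**Lemma 2.3.** *Let $V\in\mathcal V$. Let $I$ be a geodesic segment from $p_0$ to $p_n$, $n\ge0$, with consecutive points $p_0,\dots,p_n$ at spacings in $[1/2,1]$. Let $x\in D$, and let $x^*$ be a point of $I$ nearest to $x$. Then*
$$\gamma^V(x,z)\asymp\gamma^V(x,x^*)\gamma^V(x^*,z)\qquad(z\in I),\tag{2.5}$$
$$\frac{\gamma^V(p_0,x)\gamma^V(x,p_n)}{\gamma^V(p_0,p_n)}\asymp\gamma^V(x,x^*)^2\asymp\sum_{i=0}^n\gamma^V(x,p_i)^2.\tag{2.6}$$

*Proof.* By (G) and connectedness, some point of a geodesic $[x,z]$ is within $\tau$ both of $I$ and of a point $r\in[x,x^*]$. Then $d(r,x^*)=d(r,I)\le2\tau$. So $[x,z]$ passes within $3\tau$ of $x^*$, and (2.5) follows from Lemma 2.2 and (2.1).

The first comparison in (2.6) follows from (2.5) and Lemma 2.2. The second follows from (2.5), because $\sum_i\gamma^V(x^*,p_i)^2\asymp1$ by (2.1) and exponential decay. ∎

## 3. The main linear estimates

**Lemma 3.1.** *There is $\eta_0\in(0,1]$ such that, for all $V\in\mathcal V$ and $z\in D$,*
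$$\int\gamma(x,z)^2\rho^V(x,z)^{\eta_0}\,dm_V(x)\le C\int\gamma^V(x,z)^2\,dm_V(x).$$

*Proof.* Write $\rho=\rho^V(\cdot,z)$. By (2.1), there is $C_1$ with
$$|\log\rho(x)-\log\rho(x')|\le C_1+C_1d(x,x').$$
The function $\ell(x)=\inf_{x'}\{\log\rho(x')+C_1d(x,x')\}$ is $C_1$-Lipschitz for $d$, and $|\ell-\log\rho|\le C_1$. Put $\eta_0=\min\{1,2\alpha/C_1\}$ and $\phi=\eta_0\ell/2$. Then (2.3) applies, and $e^{2\phi}\asymp\rho^{\eta_0}$.

Let $F=\Gamma\mathbf 1_{B(z,1)}$ and $F^V=\Gamma^V\mathbf 1_{B(z,1)}$. By (2.3), $e^\phi F\in L^2(m)$. By (P3), $F=F^V+\Gamma(\delta^2VF^V)$. Since $\delta^2V\le\Lambda_1$, another application of (2.3) gives
$$\|e^\phi F\|_{L^2(m_V)}\le(1+2\Lambda\Lambda_1)\|e^\phi F^V\|_{L^2(m_V)}<\infty.$$
Put $d\pi=\gamma^V(\cdot,z)^2dm_V$ and $X=\int\rho^{2+\eta_0}d\pi$. By (2.2) and Hölder's inequality, $X$ is finite and
$$X\le C\int\rho^{\eta_0}d\pi\le CX^{\eta_0/(2+\eta_0)}\pi(D)^{2/(2+\eta_0)}.$$
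Hence $X\le C\pi(D)$, which is the assertion. ∎

Given a base point $o\in D$, write
$$K_y(x)=\frac{G(x,y)}{G(o,y)},\qquad K^V_y(x)=\frac{G^V(x,y)}{G^V(o,y)}.$$

**Proposition 3.2.** *Let $V\in\mathcal V$ and $d(o,y)\ge3$. The following hold with constants independent of $o$, $y$ and $V$.*

(a) *For $0<\eta\le\eta_0$,*
$$J(\eta):=\int_DG(o,x)V(x)\,K_y(x)^{1+\eta}K^V_y(x)^{-\eta}\,dx\le\frac C\eta.$$

(b) *If $0<\beta\le1$ and $W=(1+\beta)V\in\mathcal V$, then*
$$\log\frac{G(o,y)}{G^V(o,y)}\le\frac C\beta\,\frac{G^V(o,y)}{G^W(o,y)}.$$

*Proof.* Write $\rho=\rho^V$. Choose points $o=p_0,\dots,p_n=y$ on a geodesic, as in Lemma 2.3. For $0\le\eta\le\eta_0$, (2.2) gives
$$J(\eta)\asymp\int\frac{\Gamma(o,x)\Gamma(x,y)}{\Gamma(o,y)}\left(\frac{\rho(x,y)}{\rho(o,y)}\right)^\eta dm_V(x).$$
On $B(o,1)$ the integrand is at most $C\Gamma(o,x)$. On $B(y,1)$ it is at most $C\Gamma(x,y)$. These two balls therefore contribute at most $C$.

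Elsewhere we may replace $\Gamma$ by $\gamma$. Applying (2.5) and Lemma 2.2 to the potentials $0$ and $V$ gives
$$\frac{\rho(x,y)}{\rho(o,y)}\asymp\frac{\rho(x,x^*)}{\rho(o,x^*)}.$$
By (2.6), the integrand is comparable to $\gamma(x,x^*)^2\rho(x,x^*)^\eta\rho(o,x^*)^{-\eta}$. Some $p_i$ is within distance $1$ of $x^*$. Therefore
$$J(\eta)\le C+C\sum_{i=0}^n\rho(o,p_i)^{-\eta}\int\gamma(x,p_i)^2\rho(x,p_i)^\eta\,dm_V(x).\tag{3.1}$$

(a) Put $a_i=\int\gamma^V(x,p_i)^2dm_V(x)$. By Lemma 3.1, the $i$-th integral in (3.1) is at most $Ca_i$.

For all $p,p'\in D$,
$$\int\gamma^V(p,x)\gamma^V(x,p')\,dm_V(x)\le C\gamma(p,p').$$
For $d(p,p')\ge1$ this follows from (P3) and (2.2). For $d(p,p')<1$ it follows from the Cauchy–Schwarz inequality. Applying (2.6) to the subsegment $[p_i,p_j]$, we obtain
$$\sum_{l=i}^ja_l\le C\rho(p_i,p_j)\le C\,\frac{\rho(o,p_j)}{\rho(o,p_i)}\qquad(i\le j).\tag{3.2}$$
The second inequality comes from Lemma 2.2.

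For $k\ge0$, let $I_k=\{l:2^k\le\rho(o,p_l)<2^{k+1}\}$. If $I_k$ is nonempty, use (3.2) with $i=\min I_k$ and $j=\max I_k$. This gives $\sum_{l\in I_k}a_l\le C$. Hence
$$J(\eta)\le C+C\sum_{k\ge0}2^{-k\eta}\le C/\eta.$$

(b) We first recall the known inequality
$$\log\big(G(o,y)/G^V(o,y)\big)\le J(0)\tag{3.3}$$
(see [GH]; the log-convexity used below is in [P]). Let $\varphi\ge0$ be bounded, nonzero and compactly supported. For $0<t<1$, put $v_0=G\varphi$, $v_1=G^V\varphi$ and $v=v_0^{1-t}v_1^t$. Concavity and the arithmetic–geometric mean inequality give
$$(tV-L)v\ge\big((1-t)v/v_0+tv/v_1\big)\varphi\ge\varphi.$$
Thus $G^{tV}\varphi\le v$ by (P1). Let $\varphi$ approximate the Dirac mass at $y$, and use (P3). At $(o,y)$ we obtain
$$1-tJ(0)\le G^{tV}/G\le(G^V/G)^t.$$
Letting $t\downarrow0$ proves (3.3).

Now use (3.1) with $\eta=0$, then Lemma 3.1 for $W$, and then (2.6) for $W$. Since $V\le W\le2V$, we get
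$$
\begin{aligned}
J(0)&\le C+C\sum_i\int\gamma^W(x,p_i)^2dm_V(x)\\
&\le C+\frac C{\Gamma^W(o,y)}\int\Gamma^W(o,x)\Gamma^V(x,y)\,dm_V(x).
\end{aligned}
$$
By (P3), the last integral is at most $\Gamma^V(o,y)/\beta$. Since $G^V\ge G^W$, this proves (b). ∎

## 4. Proof of Theorem A

Let $u$ be a nonzero solution. By Harnack's inequality, $u>0$. Put $V=f(\cdot,u)/u$, so that $u$ is $V$-harmonic. By (F),
$$f(x,t)\le V(x)\,t\,\big(t/u(x)\big)^\varepsilon\qquad(0\le t\le u(x)).\tag{4.1}$$
Fix an exhaustion of $D$ by smooth domains $D_j\Subset D_{j+1}$.

### 4.1. Three lemmas

The first is a bound of Keller–Osserman type.

**Lemma 4.1.** $V\le C_*\delta^{-2}$, *where* $C_*=C_*(N,\Lambda,\varepsilon)$.

*Proof.* Fix $x_0\in D$ and $0<t_0<u(x_0)$. Rescale the Euclidean ball with centre $x_0$ and radius $\delta(x_0)/2$ to the unit ball. Put $v=(u/t_0-1)^+$. By (F), on $\{v>0\}$ we have
$$\operatorname{div}(A\nabla v)\ge\kappa(1+v)^{1+\varepsilon},\qquad\kappa=\frac{\delta(x_0)^2f(x_0,t_0)}{4\Lambda t_0}-\Lambda.$$
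It suffices to bound $\kappa$ from above and then let $t_0\uparrow u(x_0)$. Assume $\kappa>0$.

Suppose that $v(x)=s>0$, and that $v\le2s$ on a Euclidean ball of radius $r$ about $x$ contained in the unit ball. On that ball, $\zeta=(v-s/2)^+$ satisfies
$$\operatorname{div}(A\nabla\zeta)\ge\mu\zeta,\qquad\mu=c\kappa(s^{-1}+s^\varepsilon).$$
The local sup estimate and Caccioppoli's inequality give
$$\frac{s^2}4=\zeta(x)^2\le Cr^{-N}\int_{|y-x|<r/2}\zeta^2\,dy\le\frac{Cs^2}{\mu r^2}.$$
Consequently, for a suitable $C'$, the function $v$ exceeds $2s$ somewhere in the ball about $x$ of radius
$$r(s)=C'\kappa^{-1/2}\min\{s^{1/2},s^{-\varepsilon/2}\},$$
provided this ball lies in the unit ball.

For every positive sequence with $s_{k+1}\ge2s_k$, we have $\sum_k r(s_k)\le C''\kappa^{-1/2}$. If this bound were less than $1/2$, iteration from the centre would make $v$ unbounded in the ball of radius $1/2$. This is impossible, so $\kappa$ is bounded. ∎

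From now on we take $\Lambda_1=2C_*$. The next lemma is our version of the approximation in [BVW], with sources that leave every compact set.

**Lemma 4.2.** *There are bounded, compactly supported functions $\varphi_j\ge0$, vanishing on $D_j$, such that $u_j:=G^V\varphi_j\le u$ and $u_j\to u$ locally uniformly.*

*Proof.* Fix $j$. Put $E=\overline{D_{j+2}}\setminus D_j$ and $v_n=G^{V+n\mathbf 1_E}(n\mathbf 1_Eu)$. By (P3) and (P1),
$$v_n=G^V\big(n\mathbf 1_E(u-v_n)\big)\le u.$$
Evaluating at a fixed point shows that $u-v_n\to0$ in $L^1(E)$.

The function $u-v_n$ is nonnegative and $V$-subharmonic. By the local sup estimate it tends to $0$ uniformly on $\partial D_{j+1}$. By comparison it then tends to $0$ uniformly on $D_{j+1}$. Take $\varphi_j=n\mathbf 1_E(u-v_n)$, with $n$ so large that $u-v_n\le1/j$ on $D_{j+1}$. ∎

**Lemma 4.3.** *The moderate solutions below $u$ form an upward directed family. Their supremum $w$ is a σ-moderate solution. If $z\ge0$ is a continuous subsolution of (1.1), and $z\le\min\{u,h\}$ for some harmonic $h$, then $z\le w$.*

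*Proof.* For harmonic $h\ge0$, the function $\min\{u,h\}$ is a supersolution of (1.1). Solve (1.1) in $D_j$ with this function as boundary data. These solutions decrease to a moderate solution $v_h\le\min\{u,h\}$. By comparison, $v_h$ dominates every subsolution below $\min\{u,h\}$.

In particular $v_{h+h'}\ge\max\{v_h,v_{h'}\}$ and $w=\sup_hv_h$. By Lindelöf's theorem, countably many $h_n$ give the same supremum. Then $v_{h_1+\dots+h_n}\uparrow w$, and $w$ is a solution by local estimates. ∎

We must show that $w=u$.

### 4.2. Step 1: $w\ge c_0u$ for a constant $c_0\in(0,1)$

Fix any $o\in D$. Consider $j$ so large that $B(o,3)\subset D_j$ and $u_j>0$. Put
$$d\nu_j(y)=G^V(o,y)\varphi_j(y)\,dy,\qquad\theta(y)=G^V(o,y)/G(o,y)\le1.$$
Then $u_j=\int K_y^V\,d\nu_j(y)$. Define
$$k_j=\int K_y\,d\nu_j(y)=G(\theta\varphi_j).$$
Note that $k_j(o)=u_j(o)=\nu_j(D)$.

Let $\eta=\min\{\varepsilon,\eta_0\}$ and $F_j=Vk_j^{1+\eta}u_j^{-\eta}$. By Hölder's inequality,
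$$k_j^{1+\eta}u_j^{-\eta}\le\int K_y^{1+\eta}(K_y^V)^{-\eta}\,d\nu_j(y).$$
Proposition 3.2(a) therefore gives
$$GF_j(o)\le C_0\,u_j(o),\tag{4.2}$$
with $C_0$ independent of $j$ and $o$. Fix $\lambda\in(0,1]$ with $C_0\lambda^\eta\le1/2$, and set
$$z_j=\lambda k_j-\lambda^{1+\eta}GF_j.$$
Then $z_j\le\lambda k_j$ and $z_j(o)\ge\lambda u_j(o)/2$.

We claim that $z_j\le u_j$. Indeed,
$$L(z_j-u_j)=(1-\lambda\theta)\varphi_j+Vu_j\big[(\lambda k_j/u_j)^{1+\eta}-1\big].$$
On $\{z_j>u_j\}$ we have $\lambda k_j>u_j$, so the right side is nonnegative there. Thus $(z_j-u_j)^+$ is subharmonic. It is dominated by the potential $k_j$, so it vanishes by (P2).

Now let $j\to\infty$. The functions $k_j$ are positive, harmonic in $D_j$ and bounded at $o$. Along a subsequence they converge locally uniformly to a harmonic function $k$. Then $F_j\to Vk^{1+\eta}u^{-\eta}$ locally uniformly.

By (4.2) and the Harnack and Hölder estimates for the equation $-L(GF_j)=F_j$, a further subsequence of $GF_j$ converges locally uniformly. So $z_j\to z$, where
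$$z\le\min\{u,\lambda k\},\qquad z(o)\ge\lambda u(o)/2,\qquad Lz=V(\lambda k)^{1+\eta}u^{-\eta}.$$
On $\{z>0\}$, (4.1) and $\eta\le\varepsilon$ give
$$Lz\ge Vz(z/u)^\eta\ge f(x,z).$$
Hence $z^+$ is a subsolution, and $z^+\le w$ by Lemma 4.3. Since $o$ was arbitrary, $w\ge c_0u$ with $c_0=\lambda/2$.

### 4.3. Step 2: $w=u$

By convexity, $(1-t^{1+\varepsilon})/(1-t)$ is increasing on $(0,1)$. Let $1+\beta$ be its value at $c_0$. Then $0<\beta\le1$, so $W=(1+\beta)V$ belongs to $\mathcal V$. By (4.1) and Step 1,
$$L(u-w)\ge Vu\big[1-(w/u)^{1+\varepsilon}\big]\ge W(u-w).$$
Thus $u-w$ is nonnegative and $W$-subharmonic.

Since $(W-L)u=\beta Vu$, the potential $p=G^W(\beta Vu)$ satisfies $p\le u$ by (P1). By (P2), it suffices to prove
$$u-w\le2p.\tag{4.3}$$

Fix $o\in D$, and let $j$ be large as before. Put
$$E=\{y:G^W(o,y)\ge\tfrac12G^V(o,y)\},\qquad\zeta_j=G^V(\mathbf 1_E\varphi_j),\qquad h_j=G(\mathbf 1_E\varphi_j).$$
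By Proposition 3.2(b), $G(o,y)\le e^{2C/\beta}G^V(o,y)$ for $y\in E\setminus B(o,3)$. Hence $h_j(o)\le e^{2C/\beta}u(o)$. Also $\zeta_j\le\min\{u,h_j\}$.

Along a subsequence, $h_j$ converges to a harmonic function $h$, and $\zeta_j$ converges to a $V$-harmonic function $\zeta\le\min\{u,h\}$. By (4.1), $L\zeta=V\zeta\ge f(x,\zeta)$. Lemma 4.3 gives $\zeta\le w$.

For $y\notin E$ we have $G^V(o,y)\le2(G^V-G^W)(o,y)$. Using (P3) and $u_j\le u$, we get
$$u_j(o)-\zeta_j(o)\le2(G^V-G^W)\varphi_j(o)=2G^W(\beta Vu_j)(o)\le2p(o).$$
In the limit, $u(o)-w(o)\le u(o)-\zeta(o)\le2p(o)$. This proves (4.3), and with it Theorem A. ∎

## 5. Consequences

### The fine trace

Fix $x_0\in D$. Let $\partial_MD$ be the minimal Martin boundary of $L$, with kernels $\mathbb K_\xi$ normalized at $x_0$. For $\Delta$ in a bounded Lipschitz domain, $\partial_MD=\partial D$.

By the Riesz and Martin representations, each moderate solution $v$ determines a finite measure $\mu_v$ on $\partial_MD$ through
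$$v+Gf(\cdot,v)=\mathbb K\mu_v.$$
The right side is the least harmonic majorant of $v$, so $\mu_v$ increases with $v$.

For a positive solution $u$, put $V=f(\cdot,u)/u$ and $\widetilde{\mathbb K}_\xi=\mathbb K_\xi-G^V(V\mathbb K_\xi)$. This is the greatest $V$-harmonic minorant of $\mathbb K_\xi$. Define
$$S_u=\{\xi:\widetilde{\mathbb K}_\xi=0\},\qquad R_u=\partial_MD\setminus S_u,\qquad\nu_u=\sup\{\mu_v|_{R_u}:v\le u\text{ moderate}\}.$$
The pair $(S_u,\nu_u)$ is a version of the fine trace of [DK]. The reduction of uniqueness to σ-moderateness is due to Dynkin and Kuznetsov. We give a proof in our setting.

*Proof of Corollary C.* We show that, for moderate $v$,
$$v\le u\iff\mu_v|_{R_u}\le\nu_u.\tag{5.1}$$
By Theorem A, $u$ is then the supremum of the moderate solutions that satisfy the condition on the right. That condition depends only on $(S_u,\nu_u)$. The forward implication in (5.1) is the definition of $\nu_u$.

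First let $v'\le u$ be moderate. The function $(\widetilde{\mathbb K}\mu_{v'}-v')^+$ is subharmonic by (4.1), and it is at most $Gf(\cdot,v')$. It vanishes by (P2). Hence
$$\int\widetilde{\mathbb K}_\xi(x_0)\,d\mu_{v'}(\xi)\le u(x_0).$$
By Lemma 4.3, we can choose increasing moderate solutions $v_n\le u$ along which this integral tends to its supremum. The integrand is positive on $R_u$. It follows that $\nu_u$ is σ-finite and that $\mu_{v_n}|_{R_u}\uparrow\nu_u$.

Now suppose that $\mu_v|_{R_u}\le\nu_u$. The subharmonic function $(v-v_n)^+$ is at most $\mathbb K(\mu_v-\mu_{v_n})^++Gf(\cdot,v_n)$. By (P2), the last term can be dropped. Letting $n\to\infty$ gives
$$(v-u)^+\le h:=\mathbb K(\mu_v|_{S_u}).$$
By the definition of $S_u$, we have $h=G^V(Vh)$. Since $f(x,t)/t$ is nondecreasing, $(v-u)^+$ is $V$-subharmonic. So it vanishes by (P2), which proves (5.1). ∎

*Proof of Corollary D.* By [AM, Theorem 1.7], condition 2 holds if and only if every *moderate* solution that vanishes continuously on $\partial D\setminus E$ is zero. By Theorem A, any solution that vanishes there is an increasing limit of moderate solutions, and these vanish there too. ∎

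**Remark 5.1.** In a bounded Lipschitz domain, all solutions of $\Delta u=e^u-1$ and of $\Delta u=\sinh u$ are σ-moderate.

To see this, apply Theorem A with $L=\Delta-1$ and $f=e^t-1-t$ or $f=\sinh t-t$. It remains to check that every positive $(\Delta-1)$-harmonic function $h$ has a $\Delta$-harmonic majorant. Write $h=\lim G_{\Delta-1}\varphi_j$ as in Lemma 4.2. The Green functions of $\Delta$ and $\Delta-1$ are comparable in such a domain [A3]. So a subsequence of $G_\Delta\varphi_j$ converges to the required majorant.

## 6. Proof of Theorem B

In this section $U(x,r)$ is an open Euclidean ball, $\mathbb S$ is the unit sphere, and "harmonic" refers to $\Delta$. For a ball $B$, we write $\lambda B$ for its concentric dilate.

By the Keller–Osserman theorem [Ke, Os], there is a finite nonincreasing function $\Phi$ on $(0,\infty)$ with the following property. A continuous nonnegative subsolution of $\Delta v=\psi(v)$ in $U(x,r)$ satisfies $v(x)\le\Phi(r)$.

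The domain will consist of nested spherical chambers. Each wall has one door and many pinholes. A solution can be sustained through the pinholes. The door forces any harmonic majorant to be much larger than that solution.

### 6.1. Construction

Let $Q=U(0,4)$. Fix a point $o$ with $|o|=3$ and a unit vector $e$. Stage $n$ consists of:

- a finite family $\mathcal B_n$ of open balls of radius $r_n$, the union of whose closures is denoted by $F_n$;
- a compact set $Z_n$, the union of the walls built so far;
- a number $T_n>0$.

The closed balls $\overline{2B}$, $B\in\mathcal B_n$, are pairwise disjoint and lie in $Q\setminus(Z_n\cup\{o\})$. The open set $\Omega_n=Q\setminus(F_n\cup Z_n)$ is connected. We start with $\mathcal B_0=\{U(0,1)\}$, $Z_0=\emptyset$ and $T_0=1$.

To pass to stage $n+1$ we use parameters
$$0<s<\tfrac1{10},\qquad0<a<\tfrac s{10},\qquad0<\kappa<\tfrac1{10},\qquad0<t<\tfrac a{10}.$$
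They are chosen below, **in the order $s,\ a,\ \kappa,\ T_{n+1},\ t$**.

For each $B\in\mathcal B_n$, use local coordinates in which $B=U(0,1)$. Let $X$ be a maximal $t$-separated subset of $\Sigma=\{\xi\in\mathbb S:|\xi-e|\ge s\}$. The *wall* of $B$ is
$$Z_B=\mathbb S\setminus\Big(U(e,a)\cup\bigcup_{\xi\in X}U(\xi,\kappa t)\Big).$$
The opening at $e$ is the *door*. The other openings are the *pinholes*. The *children* of $B$ are the balls $U((1-t)\xi,t/10)$, $\xi\in X$.

Let $\mathcal B_{n+1}$ consist of all the children, so that $r_{n+1}=tr_n/10$. Put $Z_{n+1}=Z_n\cup\bigcup_BZ_B$. The stated properties persist. Moreover $F_{n+1}\subset\operatorname{int}F_n$ and $\Omega_n\subset\Omega_{n+1}$. Define
$$D=\bigcup_n\Omega_n=Q\setminus\bigcap_n(F_n\cup Z_n).$$

Each wall is a sphere with finitely many separated caps removed. So every $\Omega_n$ is regular, by Wiener's criterion. Let $u_n$ solve $\Delta u_n=\psi(u_n)$ in $\Omega_n$, with boundary values $T_n$ on $\partial F_n$ and $0$ on $\partial Q\cup Z_n$. Then $0<u_n\le T_n$ in $\Omega_n$.

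### 6.2. A positive solution: choice of $s$, $T_{n+1}$ and $t$

Let $P_s$ be the equilibrium potential in $Q$ of the union, over $B\in\mathcal B_n$, of the balls $\overline{U(e,2s)}$ in local coordinates. Points are polar, so we may choose $s$ such that
$$T_nP_s(o)\le2^{-n-2}u_0(o).\tag{6.1}$$
The parameters $a$ and $\kappa$ are chosen in §6.3, independently of $t$ and $T_{n+1}$.

Suppose that
$$r_{n+1}^2\,\psi(T_{n+1})\le T_{n+1}.\tag{6.2}$$
Then $\Delta u_{n+1}=Vu_{n+1}$ with $0\le V\le r_{n+1}^{-2}$. For a child $B'$, compare $u_{n+1}$ in $2B'\setminus\overline{B'}$ with the radial solution of $\Delta y=r_{n+1}^{-2}y$ that equals $T_{n+1}$ on the inner sphere and $0$ on the outer one. This gives $u_{n+1}\ge c(N)T_{n+1}$ on $\partial(\frac32B')$.

Given $\xi'\in\Sigma$, choose $\xi\in X$ with $|\xi-\xi'|\le t$. The point $(1-\frac{17}{20}t)\xi$ lies on $\partial(\frac32B')$ for the corresponding child $B'$. Join it radially through the pinhole to $(1+t)\xi$, and then along the sphere of radius $1+t$ to $(1+t)\xi'$.

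This path has length at most $Ct$, and stays at distance at least $c\kappa t$ from $\partial\Omega_{n+1}$. By Harnack's inequality,
$$u_{n+1}\ge c(N,\kappa)\,T_{n+1}\quad\text{on }(1+t)\Sigma.$$
Set $T_{n+1}=T_n/c(N,\kappa)$. Then choose $t$ so small that (6.2) holds.

The function $(u_n-u_{n+1})^+$ is subharmonic in $\Omega_n\setminus\bigcup_{B\in\mathcal B_n}\overline{(1+t)B}$, and it is at most $T_n$. It vanishes on the boundary of this set, except on caps contained in the balls $U(e,2s)$. It is therefore at most $T_nP_s$. By (6.1),
$$u_n(o)\ge u_0(o)/2\quad\text{for all }n.$$

Extended by zero, $u_m$ is a continuous subsolution in $\mathbb R^N\setminus F_m$. For $m>n$ it is thus at most $\Phi(\operatorname{dist}(\partial F_n,F_{n+1}))$ on $\partial F_n$. Since $Cu_n$ is a supersolution for every $C\ge1$, comparison gives $u_m\le C_nu_n$ in $\Omega_n$, with $C_n$ independent of $m$.

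A subsequence of $(u_m)$ therefore converges locally uniformly in $D$ to a solution $u$. It satisfies $u(o)>0$, so it is positive, and
$$u\le C_nu_n\quad\text{in }\Omega_n.\tag{6.3}$$

### 6.3. No moderate minorant: choice of $a$ and $\kappa$

We show that $a$ and $\kappa$ can be chosen at stage $n$ so that
$$v(o)\le2^{-n}(1+h(o))\tag{6.4}$$
for every solution $v\le u$ and every harmonic function $h\ge v$ in $D$. None of the constants below depends on $v$, $h$, $\kappa$, $t$ or the later stages.

By (6.3), the extension of $v$ by zero is a continuous subsolution in $\mathbb R^N\setminus F_{n+1}$. In particular it is subharmonic there. The smooth domain $Q\setminus F_n$ has a bounded Poisson kernel at $o$. Hence, in local coordinates,
$$v(o)\le A_n\max_{B\in\mathcal B_n}\int_{\mathbb S}v\,dS,\tag{6.5}$$
where $A_n$ depends only on stage $n$. Fix $B$. Only its door and its pinholes contribute to the integral.

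*The door.* In local coordinates, the door is at distance at least $s/2$ from $F_{n+1}$. Its contribution is therefore at most $Ca^{N-1}\Phi(r_ns/2)$.

*The pinholes.* Write $M_g(r)$ for the mean of $g$ over $r\mathbb S$. On the pinhole at $\xi$, the sub-mean inequality gives
$$v\le Ct^{-N}\int_{U(\xi,t/2)}v\,dx.$$
The balls $U(\xi,t/2)$ are disjoint and lie in the shell $1-t/2<|x|<1+t/2$. So the pinholes contribute at most
$$C\kappa^{N-1}\sup_{|r-1|\le t/2}M_v(r).$$
The function $v$ is subharmonic near the annulus $1-t/2\le|x|\le2$, whose two boundary spheres lie in $D$. The supremum is therefore at most $\max\{M_h(1-t/2),M_h(2)\}$.

Harnack's inequality in $\Omega_n$ gives $h\le C(n)h(o)$ on $2\mathbb S$. It remains to bound $M_h(1-t/2)$.

For $\xi\in\mathbb S$, join $(1-t/2)\xi$ to $(1-2t)\xi$ along the radius, going around any doubled child $2B'$ on its boundary sphere. This path has length at most $Ct$, and stays at distance at least $t/10$ from $\partial\Omega_{n+1}$. Harnack's inequality and the mean value property give
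$$M_h(1-t/2)\le CM_h(1-2t)=Ch(0).$$
The segment $[0,2e]$ passes through the door. It has a neighbourhood in $\Omega_{n+1}$ whose width depends only on $a$ and stage $n$. Hence $h(0)\le C(n,a)h(o)$.

Combining these estimates,
$$\int_{\mathbb S}v\,dS\le Ca^{N-1}\Phi(r_ns/2)+C(n,a)\,\kappa^{N-1}h(o).$$
By (6.5), choosing first $a$ and then $\kappa$ small enough gives (6.4).

Letting $n\to\infty$ in (6.4) gives $v(o)=0$. By the strong maximum principle, $v=0$. So $u$ dominates no nonzero moderate solution.

### 6.4. Regularity and Hardy's inequality

We claim that for all $x\notin D$ and $r>0$, the set $U(x,r)\setminus D$ contains a subset of a sphere of area at least $c(N)r^{N-1}$. If $x\notin Q$ or $r>24$, the exterior of $Q$ provides such a set.

The openings in each wall remain disjoint when their radii are doubled. So each opening is surrounded by its own collar of wall, of comparable width. It follows that
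$$\operatorname{area}(Z_B\cap U(x,r))\ge cr^{N-1}\qquad(B\in\mathcal B_n,\ x\in Z_B,\ r\le24r_n).\tag{6.6}$$

In the remaining cases, choose $k$ with $24r_{k+1}<r\le24r_k$. Then $x$ lies in the closure of a child of some $B\in\mathcal B_k$. It is therefore within $12r_{k+1}<r/2$ of a point $x'\in Z_B$. Apply (6.6) to $U(x',r/2)$. This proves the claim.

Surface measure on a sphere gives mass at most $Cr^{N-1}$ to every ball of radius $r$. The claim therefore implies that $\mathbb R^N\setminus D$ satisfies a uniform capacity density condition. This condition implies regularity, by Wiener's criterion, and Hardy's inequality, by [A1]. Theorem B is proved. ∎

## References

[Ag] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*, Princeton Univ. Press, 1982.

[A1] A. Ancona, On strong barriers and an inequality of Hardy for domains in $\mathbb R^n$, *J. London Math. Soc.* 34 (1986).

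[A2] A. Ancona, Negatively curved manifolds, elliptic operators, and the Martin boundary, *Ann. of Math.* 125 (1987).

[A3] A. Ancona, First eigenvalues and comparison of Green's functions for elliptic operators on manifolds or domains, *J. Anal. Math.* 72 (1997).

[A4] A. Ancona, Positive solutions of Schrödinger equations and fine regularity of boundary points, arXiv:1009.4084.

[AM] A. Ancona and M. Marcus, Positive solutions of a class of semilinear equations with absorption and Schrödinger equations, arXiv:1309.2810.

[BH] M. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[BHK] M. Bonk, J. Heinonen and P. Koskela, *Uniformizing Gromov hyperbolic spaces*, Astérisque 270 (2001).

[BVW] I. Biočić, Z. Vondraček and V. Wagner, Semilinear equations for non-local operators: beyond the fractional Laplacian, *Nonlinear Anal.* 207 (2021).

[D1] E. B. Dynkin, *Diffusions, Superdiffusions and Partial Differential Equations*, AMS, 2002.

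[D2] E. B. Dynkin, *Superdiffusions and Positive Solutions of Nonlinear Partial Differential Equations*, AMS, 2004.

[DK] E. B. Dynkin and S. E. Kuznetsov, Fine topology and fine trace on the boundary associated with a class of semilinear differential equations, *Comm. Pure Appl. Math.* 51 (1998), 897–936.

[GH] A. Grigor'yan and W. Hansen, Lower estimates for a perturbed Green function, *J. Anal. Math.* 104 (2008).

[GL] S. Gouëzel and S. Lalley, Random walks on co-compact Fuchsian groups, *Ann. Sci. Éc. Norm. Supér.* 46 (2013).

[HH] R.-M. Hervé and M. Hervé, Les fonctions surharmoniques associées à un opérateur elliptique du second ordre à coefficients discontinus, *Ann. Inst. Fourier* 19 (1969).

[Ke] J. B. Keller, On solutions of $\Delta u=f(u)$, *Comm. Pure Appl. Math.* 10 (1957).

[LSW] W. Littman, G. Stampacchia and H. Weinberger, Regular points for elliptic equations with discontinuous coefficients, *Ann. Scuola Norm. Sup. Pisa* 17 (1963).

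[M] M. Marcus, Complete classification of the positive solutions of $-\Delta u+u^q=0$, *J. Anal. Math.* 117 (2012); arXiv:1009.3872.

[Ms] B. Mselati, *Classification and probabilistic representation of the positive solutions of a semilinear elliptic equation*, Mem. Amer. Math. Soc. 168 (2004).

[MV1] M. Marcus and L. Véron, The boundary trace of positive solutions of semilinear elliptic equations: the subcritical case, *Arch. Rational Mech. Anal.* 144 (1998).

[MV2] M. Marcus and L. Véron, Capacitary estimates of positive solutions of semilinear elliptic equations with absorption, *J. Eur. Math. Soc.* 6 (2004), 483–527.

[MV3] M. Marcus and L. Véron, Boundary trace of positive solutions of semilinear elliptic equations in Lipschitz domains: the subcritical case, *Ann. Sc. Norm. Super. Pisa* (5) 10 (2011), 913–984.

[MV4] M. Marcus and L. Véron, Boundary trace of positive solutions of supercritical semilinear elliptic equations in dihedral domains, arXiv:1309.7778.

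[Os] R. Osserman, On the inequality $\Delta u\ge f(u)$, *Pacific J. Math.* 7 (1957).

[P] Y. Pinchover, On criticality and ground states of second order elliptic equations II, *J. Differential Equations* 87 (1990).

[St] G. Stampacchia, Le problème de Dirichlet pour les équations elliptiques du second ordre à coefficients discontinus, *Ann. Inst. Fourier* 15 (1965).

[V] L. Véron, A note on the equation $-\Delta u+e^u-1=0$, arXiv:1103.0975.
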